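\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{algo}{Algorithm}

\newcommand{\D}{\mathrm{D}}
\newcommand{\Dt}{\widetilde{\mathrm{D}}}
\newcommand{\Dh}{\widehat{\mathrm{D}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Risk}{\mathrm{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\Poly}{\operatorname{Poly}}
\newcommand{\Fit}{\mathsf{Fit}}
\newcommand{\Select}{\mathsf{Select}}

\title{On the Minimax Error of Latent Distance Recovery in Random Geometric Graphs on Unknown Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

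\begin{document}
\maketitle

\begin{abstract}
We study the recovery of latent distances from a random geometric graph. Points $X_1,\ldots,X_n$ are drawn from an unknown measure on an unknown $d$-dimensional Riemannian manifold. Two points at distance $t$ are joined with probability $\rho\,p(t)$, where $\rho$ and the decreasing Lipschitz function $p$ are known. The best earlier guarantee that we know for estimating all pairwise distances is $n^{-2/(d+5)}$, up to logarithmic factors.

We show that on smooth manifolds the optimal error is of order $\sqrt{\log n/(n\rho)}$, in every dimension and down to logarithmic degree. It is attained in polynomial time. For links bounded away from $0$ and $1$, it cannot be improved even when the manifold and the measure are known. No smoothness is required of the link or of the measure.

More generally, bounds on $s\ge2$ derivatives of the distance function give the error $(\log n/(n\rho))^{\min\{1/2,\,s/(s+d)\}}$. The case $s=2$ needs only bounded curvature, and for $d\ge2$ it raises the earlier exponent to $2/(d+2)$. We also prove that bounded curvature alone does not permit a dimension-free exponent.

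The method carries the two-step scheme of community detection over to a continuum of labels. A spectral step locates the vertices roughly, and each vertex is then relocated from its own edges. The converse moves a single vertex.
\end{abstract}

\section{Introduction}\label{sec:intro}

In many networks the vertices have hidden positions, and nearby vertices are more likely to be adjacent. The random geometric graph is the basic model of this situation. When the hidden space is a known one, such as a sphere, only the positions have to be estimated. When it is an unknown Riemannian manifold, its metric must be learned together with the positions, from one noisy bit per pair of points.

Recovery of an unknown manifold from noisy distances was studied by Fefferman, Ivanov, Lassas and Narayanan \cite{FILN} and by Fefferman, Marty and Ren \cite{FMR}. Huang, Jiradilok and Mossel treated random geometric graphs \cite{HJM24,HJM25}. They recently reached the precision $n^{-2/(d+5)}$, which for $d>5$ is finer than the spacing $n^{-1/d}$ of the sample \cite{HJM26}. This exponent still tends to zero with the dimension. The question addressed here is what the best possible precision is, and whether it must deteriorate with $d$.

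Our approach comes from community detection. Chien, Lin and Wang \cite{CLW}, building on \cite{ZZ,GMZZ}, showed that the minimax error in a hypergraph block model is the error of a problem about \emph{one} vertex, with all other labels revealed. Their algorithm computes a rough spectral estimate and uses it to estimate the model parameters. It then relabels each vertex from edges that the rough estimate has not seen, and reconciles the local answers. We show that the same principle governs manifolds. Our contributions are the following.
\begin{itemize}
\item We determine the minimax error for smooth manifolds up to a constant factor. It is the one-vertex rate $\sqrt{\log n/(n\rho)}$.
\item We give a polynomial time algorithm that attains it. The same algorithm improves the known exponent in every dimension when only the curvature is bounded.
\item We prove that in high dimension the one-vertex rate requires some smoothness beyond bounded curvature.
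\end{itemize}

The main difficulty is the parameter estimation step. In a block model the parameters are finitely many probabilities. Here the parameter is the distance function, which is smooth only when written in smooth coordinates. Edge counts give accurate coordinates, but they need not be smooth, because the link and the measure may be rough. A regression on inaccurate smooth coordinates, on the other hand, inherits their error. We resolve this with a convex fit in which the error of the row coordinates enters only through its product with the error of the column coordinates. A second difficulty is that, in high dimension, paths through sample points are too crooked to measure long distances at the required precision. We therefore construct virtual points between the samples.

\subsection*{Related Works}
Latent distances on the sphere are estimated spectrally in \cite{ADC}. Graphs with a hard connection threshold are treated in \cite{DDHM}, and general metric measure spaces in \cite{HJM26b}. For one-dimensional latent spaces, Giraud, Issartel and Verzelen \cite{GIV} obtained the optimal uniform rate $\sqrt{\log n/n}$, also by refining an initial estimate.

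Several of our tools are borrowed. Edge counts towards roughly estimated clusters are the degree profiles of \cite{AS}. Our convex loss is the matching loss of \cite{AHW}. The analysis of the nuclear norm penalty follows \cite{NW}, and this penalty was applied to latent space networks in \cite{MMY}. Local polynomial fitting \cite{Stone} and gluing by shortest paths \cite{Isomap} are classical. Arranging for nuisance errors to enter as a product is a familiar device of semiparametric statistics \cite{DML}.

Section~\ref{sec:formu} sets up the problem, and Section~\ref{sec:prior} motivates the relevant scales. The main result is in Section~\ref{sec:main}. The algorithms are described in Section~\ref{sec:algo} and analyzed in Section~\ref{sec:theo}. Section~\ref{sec:conv} contains the lower bounds, and Section~\ref{sec:disc} lists what remains open. The lemmas are proved in the appendices.

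\subsection*{Notations}
\begin{itemize}
\item $a\lesssim b$ and $a=O(b)$ mean $|a|\le Cb$, where $C$ depends only on the model constants $d,s,\Lambda$ introduced below. The words ``constant'', ``small'' and ``large'' have the same meaning. We write $a\asymp b$ if $a\lesssim b\lesssim a$. Constants in the conclusion of a lemma may depend on those in its hypothesis.
\item $|\cdot|$ is the Euclidean norm or the cardinality. For a vector or matrix $t$, $\|t\|$ is the \emph{root mean square} of its entries. The Frobenius, operator and nuclear norms are $\|\cdot\|_{\rm F}$, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_*$.
\item $P_E$ is the orthogonal projection onto $E$. The space of matrices with columns in $E$ and rows in $F$ is $E\otimes F$.
\item $\D$ is the geodesic distance, $B(x,r)$ is a geodesic ball, and $\log_x$ is the inverse of $\exp_x$. Tangent spaces are identified isometrically with $\R^d$.
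\item $\clip(t)=\min\{\max\{t,1\},9\}$, applied entrywise.
\end{itemize}

\section{Problem Formulation}\label{sec:formu}

\subsection{Latent Geometry}
Fix integers $d\ge1$ and $s\ge2$, and a number $\Lambda\ge1$. The parameter space $\Theta_s$ consists of the pairs $(M,\mu)$, where $M$ is a closed connected $d$-dimensional Riemannian manifold and $\mu$ is a probability measure on it, such that:
\begin{itemize}
\item[(A1)] the diameter is at most $\Lambda$, the injectivity radius is at least $10$, and the sectional curvatures lie in $[-1/100,1/100]$;
\item[(A2)] the covariant derivatives of $\D:M\times M\to\R$ of orders $1,\ldots,s$ have norm at most $\Lambda$ on $\{1\le \D\le 9\}$;
\item[(A3)] $\mu(B(x,r))\ge r^d/\Lambda$ for all $x\in M$ and $r\le1$.
\end{itemize}

\begin{remark}\label{rem:class}
The numbers $10$ and $1/100$ only fix the unit of length. Every smooth closed connected manifold satisfies (A1) after rescaling. It then satisfies (A2) for every $s$, with a suitable $\Lambda$, because $\D$ is smooth on the compact set $\{1\le\D\le9\}$.

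For $s=2$ and $\Lambda$ large in terms of $d$, (A2) follows from (A1). Indeed, the Hessian of $\D$ in the direction $(v,w)$ is the index form of the Jacobi field whose end values are the normal parts of $v$ and $w$. Along geodesics of length between $1$ and $9$, Rauch comparison bounds this form by a constant times $|v|^2+|w|^2$ \cite{Petersen}. Thus $\Theta_2$ is the usual class of bounded geometry.
\end{remark}

\subsection{Random Graph Model}
Let $\rho\in(0,1]$, and let the link $p:[0,\infty)\to[0,1]$ satisfy:
\begin{itemize}
\item[(A4)] $p$ is nonincreasing and $\Lambda$-Lipschitz, and $p(a)-p(b)\ge(b-a)/\Lambda$ for $1\le a\le b\le9$.
\end{itemize}
The points $X_1,\ldots,X_n$ are independent with law $\mu$, and $\D_{ij}=\D(X_i,X_j)$. Given the points, the entries $A_{ij}=A_{ji}$, $i<j$, are independent with law $\mathrm{Ber}(\rho\,p(\D_{ij}))$, and $A_{ii}=0$. We write $Y=A/\rho$. An estimator sees $A$ and knows $\rho,p,d,s,\Lambda$. It does not know $M$ or $\mu$.

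For the lower bounds only, we also assume:
\begin{itemize}
\item[(A5)] $1/\Lambda\le p\le1-1/\Lambda$ on $[0,\Lambda]$.
\end{itemize}

\subsection{Performance Measure}
The loss is the largest error over all pairs, near or far. The loss and the minimax risk are
\[
\ell(\Dh)=\max_{i,j}|\Dh_{ij}-\D_{ij}|,\qquad
\Risk_s^*=\inf_{\Dh}\sup_{(M,\mu)\in\Theta_s}\E\,\ell(\Dh).
\]
Throughout, $\Theta_s$ is nonempty and $n$ is large.

\section{Prior Works}\label{sec:prior}

A natural way to estimate $\D_{ij}$ is to find a cluster of vertices near $X_i$ and average their edges to $j$. The error is then of the order of the radius of the cluster, which cannot in general be less than $n^{-1/d}$. This is the volumetric barrier. The method of \cite{HJM26} averages instead over a thin ring orthogonal to the geodesic, and reaches $n^{-2/(d+5)}$ up to logarithmic factors. (We quote the results of earlier papers on this problem from memory, for comparison. No proof below uses them.)

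The analogy with \cite{CLW} suggests another benchmark. Suppose that the manifold and all points but one are known. The remaining point has $d$ unknown coordinates and about $n\rho$ edges. Allowing for a union bound over the vertices, one expects the precision $\eps$ defined by
\begin{equation}\label{eq:scales}
\eps=\sqrt{\frac{\log n}{n\rho}},\qquad h=\eps^{2/(s+d)},\qquad \eta=\eps+h^s .
\end{equation}
The second scale $h$ is the bandwidth at which we learn the distance function. On two balls of radius $h$, this function is a polynomial up to an error $O(h^s)$, and about $(nh^d)^2$ pairs are available for fitting it. We shall often use
\begin{equation}\label{eq:rel}
\eps^2h^{-d}=h^s,\qquad \frac1n\le\eps^2,\qquad \frac{\log n}{\rho}=n\eps^2,\qquad \frac{\eta}{h}\to0\ \text{ as }\eps\to0 .
\end{equation}

\section{Main Contribution}\label{sec:main}

\begin{mainthm}
Assume (A4). There is a polynomial time estimator such that, for every $(M,\mu)\in\Theta_s$, with probability at least $1-1/n$,
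\begin{equation}\label{eq:upper}
\ell(\Dh)\lesssim\Big(\frac{\log n}{n\rho}\Big)^{\min\{\frac12,\ \frac{s}{s+d}\}} .
\end{equation}
If moreover $s\ge d$ and (A5) holds, then
\begin{equation}\label{eq:minimax}
\Risk_s^*\asymp\min\Big\{1,\sqrt{\frac{\log n}{n\rho}}\Big\}.
\end{equation}
The lower bound in \eqref{eq:minimax} holds for each single $(M,\mu)\in\Theta_s$, even for estimators that know $M$ and $\mu$.
\end{mainthm}

The upper bounds are Theorem~\ref{thm:upper}, and the lower bound is Theorem~\ref{thm:lower}. By Remark~\ref{rem:class}, one may take $s=\max\{d,2\}$ on any fixed smooth manifold. Not knowing such a manifold therefore costs only a constant factor. The theorem also shows that, under (A5), the risk tends to zero exactly when $n\rho/\log n\to\infty$.

\subsection{Implications for Manifold Reconstruction}
The algorithm also estimates the parts of $M$ that contain no sample point.

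\begin{corollary}\label{cor:GH}
If $\eps$ is small, one can compute in polynomial time a finite metric space whose Gromov--Hausdorff distance from $M$ is $O(\eta)$ with probability at least $1-1/n$.
\end{corollary}
\begin{proof}
Theorems~\ref{thm:refine} and~\ref{thm:spec} give a finite set that indexes an $O(\eta)$-dense subset of $M$, and a symmetric function $\Dh$ on it with error at most $C\eta$. Adding $3C\eta$ off the diagonal turns $\Dh$ into a metric.
\end{proof}

\subsection{Comparison with \cite{HJM26}}
For $\rho=1$ and $d\ge2$, the error exponents are as follows. A larger exponent is better.
\begin{center}
\begin{tabular}{lcc}
 & achieved & cannot be exceeded\\ \hline
Result of \cite{HJM26} & $2/(d+5)$ & \\
This paper, bounded geometry ($s=2$) & $2/(d+2)$ & $\min\{1/2,\ 4/(d+3)\}$\\
This paper, smooth manifolds ($s\ge d$) & $1/2$ & $1/2$
\end{tabular}
\end{center}
The second row needs no control of the derivatives of the curvature, and it is optimal for surfaces. Its last entry, which uses Theorem~\ref{thm:rough}, shows that the smoothness hypothesis of the third row cannot simply be dropped. The paper \cite{HJM26} also covers other noise models and unknown links, which we do not treat.

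\section{Proposed Algorithms}\label{sec:algo}

Split the vertices deterministically into classes $V_0,\ldots,V_4$, each of size at least $n/6$. One run of the procedure estimates all distances inside $V_4$. We make one run for each pair of vertices, with that pair placed in $V_4$.

A run first applies Algorithm~\ref{alg:spec}. It returns rough distances $\Dt_{ij}$ for $i,j\notin V_0$, which approximate $\min\{\D_{ij},8\}$ within $C_0h$. Algorithm~\ref{alg:refine} then refines them. The stages read disjoint sets of pairs:
\begin{center}
\begin{tabular}{c|ccccc}
Algorithm~\ref{alg:spec} & Step 1 & Step 2 & Step 3 & Step 4 & Step 5\\ \hline
meeting $V_0$, or inside $V_1$ & $V_2\times V_1$ & inside $V_2$ & $V_3\times V_2$ & $V_4\times V_2$ & inside $V_4$
\end{tabular}
\end{center}
This takes the place of the leave-one-out construction in \cite{CLW}. The constants $C_0,C_\lambda,K,K',\kappa$ and the integer $N_0\asymp nh^d$ are fixed in the proofs. If a step cannot be carried out, the output is zero. The estimates $\Dh_{ij}$ are truncated to $[0,\Lambda]$.

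\subsection{Refinement Scheme}

We use two fitting routines. The first takes a set $\mathcal P$ of pairs and a finite list $\mathcal T\subset[1,9]^{\mathcal P}$, and returns
\[
\Select(\mathcal P,\mathcal T)\in\operatorname*{arg\,min}_{t\in\mathcal T}\sum_{e\in\mathcal P}(Y_e-p(t_e))^2 .
\]
For the second, let $f$ be the continuous function that equals $p$ on $[1,9]$ and has slope $-1$ elsewhere, and let $G'=f$. Take disjoint vertex sets $I,J$ and mutually orthogonal subspaces $E_a\otimes F_a$ of $\R^{I\times J}$. The routine $\Fit$ returns the matrix $t=\sum_at_a$, with $t_a\in E_a\otimes F_a$, that minimizes the strongly convex function
\begin{equation}\label{eq:fit}
\sum_{i\in I,\,j\in J}\big(Y_{ij}t_{ij}-G(t_{ij})\big)+\sum_a\lambda_a\|t_a\|_*,\qquad
\lambda_a^2=C_\lambda\, n\eps^2\,(\dim E_a+\dim F_a+n\eps^2).
\end{equation}

The following objects are built from $\Dt$.

\emph{Cells.} Choose a maximal set of vertices outside $V_0$, called centers, whose pairwise $\Dt$-distances exceed $10C_0h$. Assign each vertex outside $V_0$ to a $\Dt$-nearest center. The resulting parts are the cells. For a vertex set $H$ and vectors $\psi=(\psi_i)_{i\in H}$, let $\Poly(H,\psi)\subset\R^H$ be the space of vectors that agree on each cell with some polynomial of degree less than $s$ in $\psi_i$. The polynomial may depend on the cell.

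\emph{Windows.} For $u\in V_4$ and $m\in\{3,4\}$, the window $W_m(u)$ consists of $N_0$ vertices of $V_m$ from each cell whose center is within $\Dt$-distance $Kh$ of $u$.

\emph{Patches.} For $u\in V_4$, choose $u^*\notin V_0$ with $|\Dt_{uu^*}-5|\le0.1$. For $m\in\{1,2\}$ put
\[
I_m=\{i\in V_m:\Dt_{ui}\le1\},\qquad J_m=\{j\in V_m:\Dt_{u^*j}\le1\}.
\]

\emph{Groups.} Let $H$ be one of these patches, let $o\in\{u,u^*\}$ be its base vertex, and let $\tau=1/(400\Lambda)$. Choose a maximal subset $\{j_k\}$ of $\{j\in H:\Dt_{oj}\le1/2\}$ whose pairwise $\Dt$-distances exceed $\tau$. The $k$-th group is $\{j\in H:\Dt_{j_kj}\le\tau\}$. For $t\in\R^H$, let $\Pi_Ht$ be the vector of the averages of $t$ over the groups.

Finally, let $R=\binom{s-1+d}{d}$ be the number of monomials of degree less than $s$ in $d$ variables.

\begin{algo}[Main Algorithm]\label{alg:refine}
The inputs are $A$ and $\Dt$. Steps 1--4 are performed for each $u\in V_4$.

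\smallskip\noindent\textbf{Parameter estimation.}
\begin{enumerate}
\item Run $\Fit$ on $I_2\times J_1$ with the single subspace $\R^{I_2}\otimes\R^{J_1}$. For $i\in I_2$ let $\psi_i=\Pi_{J_1}\clip(\text{row }i)$. In the same way, obtain $\phi_j$ for $j\in J_2$ from a fit on $J_2\times I_1$.
\item Put $E=\Poly(I_2,\psi)$ and $F=\Poly(J_2,\phi)$. Run $\Fit$ on $I_2\times J_2$ with the subspaces
\begin{equation}\label{eq:subspaces}
\R^{I_2\cap C}\otimes F\quad\text{and}\quad E\otimes(F^\perp\cap\R^{J_2\cap C}),\qquad C\text{ a cell}.
\end{equation}
For $j\in J_2$ let $\phi'_j=\Pi_{I_2}\clip(\text{column }j)$.
\item Put $F'=\Poly(J_2,\phi')$. Run $\Fit$ on $W_3(u)\times J_2$ with the single subspace $\R^{W_3(u)}\otimes F'$. Let $\mathcal L$ be the row space of a best approximation of the result of rank at most $R$.
\end{enumerate}
\noindent\textbf{Local refinement.}
\begin{enumerate}\setcounter{enumi}{3}
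\item Take an $\eps$-net of $\{t\in\mathcal L:\|t\|\le10\}$ of size $O(\eps^{-R})$, and clip its elements to get a list $\mathcal T$. For $i\in W_4(u)\cup\{u\}$ compute
\[
\psi'_i=\Pi_{J_2}\Select(\{i\}\times J_2,\mathcal T).
\]
Let $\xi^u_i\in\R^d$ consist of $d$ components of $\psi_i'$, the same for all $i$. Choose these components, together with $i_1,\ldots,i_d\in W_4(u)$, to maximize $|\det(\xi^u_{i_1}-\xi^u_u,\ldots,\xi^u_{i_d}-\xi^u_u)|$.
\end{enumerate}
\noindent\textbf{Consensus.}
\begin{enumerate}\setcounter{enumi}{4}
\item For each pair $\{u,v\}\subset V_4$ with $\Dt_{uv}\in[2,7]$, run $\Select$ on $W_4(u)\times W_4(v)$. The list consists of those arrays $(Q(\xi_i^u,\xi_j^v))_{i,j}$ that have entries in $[1,9]$, where $Q$ is a polynomial of degree less than $s$ with coefficients in $\eps\mathbb Z\cap[-K',K']$. Call the selected polynomial $Q_{uv}$.
\item A \emph{virtual point} is a pair $(u,\zeta)$ with $u\in V_4$ and $\zeta\in\eps\mathbb Z^d\cap[-2h,2h]^d$. Join $\alpha=(u,\zeta)$ and $\beta=(v,\zeta')$ if $\Dt_{uv}\in[2,7]$, by an edge of length
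\[
L(\alpha,\beta)=\clip Q_{uv}(\xi_u^u+\zeta,\ \xi_v^v+\zeta').
\]
If $\Dt_{uv}\ge3$, let $\Dh(\alpha,\beta)$ be the shortest path distance in this graph. Otherwise let $\Dh(\alpha,\beta)=\max_\gamma|L(\alpha,\gamma)-L(\beta,\gamma)|$, where $\gamma$ ranges over the common neighbors.
\end{enumerate}
\noindent\textbf{Output.} $\Dh_{uv}=\Dh((u,0),(v,0))$.
\end{algo}

Steps 1--3 find a space $\mathcal L$ of constant dimension that nearly contains the distance profile of every point close to $X_u$. In Step 4 each vertex therefore has only $O(1)$ unknowns, as it would if the manifold were known.

\subsection{Spectral Initialization}

\begin{algo}[Spectral Initialization]\label{alg:spec}
The input is $A$. The indices $i,j$ range over the vertices outside $V_0$.
\begin{enumerate}
\item Let $\widehat P$ be a best approximation of $(Y_{ab})_{a,b\in V_0}$ of rank at most $\lceil1/\eps\rceil$, with rows $\widehat P_a$. For $a\in V_0$ put $S_a=\{b\in V_0:\|\widehat P_a-\widehat P_b\|\le\kappa\}$.
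\item Put $\Delta_{ij}=\max_{a\in V_0}\big|\frac1n\sum_{b\in S_a}(Y_{ib}-Y_{jb})\big|$ and $N(i)=\{j\in V_1:\Delta_{ij}\le h\}$.
\item If $N(i)$ meets $N(j)$, put $\overline\D_{ij}=1$. Otherwise average $Y$ over $N(i)\times N(j)$, truncate the average to $[p(9),p(1)]$, and let $\overline\D_{ij}$ be its preimage under $p$ in $[1,9]$.
\item Output $\Dt_{ij}=\max_{k\notin V_0}|\overline\D_{ik}-\overline\D_{jk}|$.
\end{enumerate}
\end{algo}

\subsection{Time Complexity}
We count arithmetic operations and evaluations of $p$. The smooth part of \eqref{eq:fit} has condition number at most $\Lambda^2$, and the proximal map of the penalty is singular value thresholding in each subspace. Proximal gradient descent thus solves it to accuracy $1/n$ in polynomial time, which is enough for all bounds below. Since $\eps\ge n^{-1/2}$, every list and the set of virtual points have size $n^{O(1)}$. The total time is polynomial in $n$, with an exponent that depends on $d$ and $s$.

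\section{Theoretical Guarantees}\label{sec:theo}

\begin{theorem}\label{thm:upper}
Assume (A1)--(A4). The combined estimator satisfies $\ell(\Dh)\lesssim\eta$ with probability at least $1-1/n$. Moreover, $\E\,\ell(\Dh)\lesssim\min\{1,\eta\}$.
\end{theorem}

The loss never exceeds $\Lambda$, so we assume in this section that $\eps$ is small. Call the sample \emph{spread} if every ball of radius $r\in[h^{1+1/d},1]$ contains $\gtrsim nr^d$ points of each class.

\begin{lemma}\label{lem:spread}
The sample is spread with probability at least $1-n^{-10}$.
\end{lemma}

The refinement needs only the following property of the initialization.

\begin{condition}\label{cond}
The matrix $\Dt$ is symmetric with zero diagonal. It depends only on the pairs that meet $V_0$ or lie inside $V_1$. For a constant $C_0\ge1$,
\[
|\Dt_{ij}-\min\{\D_{ij},8\}|\le C_0h\qquad\text{for all }i,j\notin V_0 .
\]
\end{condition}

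\begin{theorem}\label{thm:refine}
Condition on a spread sample and on the pairs read by the initialization, and suppose that Condition~\ref{cond} holds. With probability at least $1-n^{-6}$, one can attach a point $z_\alpha\in M$ to each virtual point so that $z_{(u,0)}=X_u$, the set $\{z_\alpha\}$ is $O(\eta)$-dense in $M$, and
\[
|\Dh(\alpha,\beta)-\D(z_\alpha,z_\beta)|\lesssim\eta\qquad\text{for all }\alpha,\beta .
\]
\end{theorem}

\begin{theorem}\label{thm:spec}
Given a spread sample, Algorithm~\ref{alg:spec} satisfies Condition~\ref{cond} with probability at least $1-n^{-6}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Lemma~\ref{lem:spread} and the last two theorems to each of the at most $n^2$ runs. The failure event has probability at most $1/n$. It contributes at most $\Lambda/n\lesssim\eta$ to the expectation.
\end{proof}

We shall use three standard geometric facts \cite{Petersen}.
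\begin{itemize}
\item By Rauch comparison, $\exp_x$ is $2$-Lipschitz on the ball of radius $10$, and $\log_x$ is $2$-Lipschitz on $B(x,1)$.
\item Consequently, an $r$-separated subset of $B(x,r')$ has $O((r'/r)^d)$ points when $r\le r'\le1$. By (A3), an $r$-separated subset of $M$ has $O(r^{-d})$ points.
\item Call a function \emph{regular} on a set if it and its covariant derivatives up to order $s$ are $O(1)$ there. A polynomial expression in regular functions, of bounded degree and with $O(1)$ coefficients, is regular. If $g$ is regular on $B(x,0.1)$, Taylor's formula along geodesics gives, on that ball,
\begin{equation}\label{eq:taylor}
g(z)=T(\log_xz)+O(\D(x,z)^s),
\end{equation}
where $T$ is a polynomial of degree less than $s$ with $O(1)$ coefficients. The same holds on $M\times M$.
\end{itemize}

\subsection{Refinement Step}
The first two lemmas describe the fitting routines. In both, the positions, index sets, lists and subspaces are fixed. The array of true distances on the pairs in use is called $\theta$, and its entries are assumed to lie in $[1,9]$.

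\begin{lemma}\label{lem:select}
If $|\mathcal T|\le n^{O(1)}$, then with probability at least $1-n^{-10}$ the output $\hat t$ of $\Select$ satisfies
\[
\|\hat t-\theta\|^2\lesssim\min_{t\in\mathcal T}\|t-\theta\|^2+\frac{n\eps^2}{|\mathcal P|}.
\]
\end{lemma}

\begin{lemma}\label{lem:fit}
Let $C_\lambda$ be large, and suppose that there are at most $2n$ subspaces. With probability at least $1-n^{-10}$, the output $\hat t$ of $\Fit$ satisfies
\[
\|\hat t-\theta\|^2\lesssim\|t^\circ-\theta\|^2+\frac{r\,n\eps^2}{|I||J|}\sum_a(\dim E_a+\dim F_a+n\eps^2)
\]
for every $t^\circ=\sum_at^\circ_a$ in which each $t_a^\circ\in E_a\otimes F_a$ has rank at most $r$.
\end{lemma}

The next three lemmas are deterministic, under the hypotheses of Theorem~\ref{thm:refine}. The first says that the values of a regular function on a window determine its values nearby.

\begin{lemma}\label{lem:window}
There are $O(h^{-d})$ cells. Each has diameter $O(h)$ and contains $\gtrsim nh^d$ vertices of $V_3$ and of $V_4$, so we may take $N_0\asymp nh^d$. If $K$ is large, every window $W=W_m(u)$ has the following properties.
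\begin{enumerate}
\item[(a)] $|W|\asymp nh^d$, and its points lie within $O(h)$ of $X_u$.
\item[(b)] Some $i_1,\ldots,i_d\in W$ satisfy $|\det(\log_{X_u}X_{i_1},\ldots,\log_{X_u}X_{i_d})|\gtrsim h^d$.
\item[(c)] If $\D(z,X_u)\lesssim h$, there are weights $(w_i)_{i\in W}$ with $\sum_iw_i^2\lesssim1/|W|$ such that $\sum_iw_ig(X_i)=g(z)+O(h^s)$ for every $g$ that is regular on $B(X_u,0.1)$.
\end{enumerate}
\end{lemma}

A \emph{coordinate system at $x$} is a map $\Psi$ into $\R^k$, with $k=O(1)$, that is regular on $B(x,0.1)$ and satisfies $|d\Psi(x)e|\gtrsim|e|$ for all tangent vectors $e$. For a patch $H$, define
\[
\Psi_H(z)=\Pi_H\big(\D(z,X_j)\big)_{j\in H}.
\]
Each component of $\Psi_H$ is $1$-Lipschitz.

\begin{lemma}\label{lem:coord}
The vertex $u^*$ exists. Each patch has $O(1)$ groups, each of size $\gtrsim n$, so that $|\Pi_Ht|\lesssim\|t\|$. The map $\Psi_{J_m}$ is a coordinate system at every point of $B(X_u,1.1)$. The map $\Psi_{I_m}$ is one at every point of $B(X_{u^*},1.1)$.
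\end{lemma}

\begin{lemma}\label{lem:poly}
Let $\Psi$ and $\Phi$ be coordinate systems at $x$ and $y$.
\begin{enumerate}
\item[(a)] Some $d$ components of $\Psi$ form a coordinate system at $x$.
\item[(b)] If $\Psi$ has $d$ components, there is a polynomial map $S$ of degree less than $s$, with $O(1)$ coefficients and $S(0)=0$, such that for $\D(x,z)\lesssim h$ and $|\zeta|\lesssim h$,
\[
S(\Psi(z)-\Psi(x))=\log_xz+O(h^s),\qquad \Psi(\exp_xS(\zeta))=\Psi(x)+\zeta+O(h^s).
\]
\item[(c)] If $1.5\le\D(x,y)\le8.5$, there is a polynomial $Q$ of degree less than $s$, with $O(1)$ coefficients, such that $\D(z,z')=Q(\Psi(z),\Phi(z'))+O(h^s)$ whenever $\D(x,z)\lesssim h$ and $\D(y,z')\lesssim h$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:refine}]
The index sets, lists and subspaces of each step depend only on pairs read in earlier steps. Lemmas~\ref{lem:select} and~\ref{lem:fit} therefore apply conditionally on those pairs. By Condition~\ref{cond}, all distances on the pairs in use lie in $[1,9]$. There are $O(n^2)$ calls, so with probability at least $1-n^{-6}$ the conclusions of the two lemmas hold in all of them. We work on this event, and fix $u\in V_4$ in Steps 1--4.

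We shall use one observation repeatedly. Suppose that the row points of a distance matrix lie in a set of diameter $O(h)$. By \eqref{eq:taylor}, applied to each column, the matrix is entrywise within $O(h^s)$ of a matrix of rank at most $R$.

\smallskip\noindent\emph{Step 1.}
Apply the observation to each cell. The distance matrix on $I_2\times J_1$ is then within $O(h^s)$ of a matrix of rank $O(h^{-d})$. By Lemma~\ref{lem:fit} and \eqref{eq:rel}, the squared error of the fit is $O(h^{2s}+h^{-d}\eps^2)=O(h^s)$. Clipping does not increase this error.

Write $\Psi_i=\Psi_{J_1}(X_i)$ and $\Phi_j=\Psi_{I_1}(X_j)$. By Lemma~\ref{lem:coord}, and by symmetry,
\begin{equation}\label{eq:pilot}
\frac1{|I_2|}\sum_{i\in I_2}|\psi_i-\Psi_i|^2\lesssim h^s,\qquad
\frac1{|J_2|}\sum_{j\in J_2}|\phi_j-\Phi_j|^2\lesssim h^s .
\end{equation}

\smallskip\noindent\emph{Step 2.}
Let $\theta$ be the distance matrix on $I_2\times J_2$. By Lemma~\ref{lem:poly}(c), $\theta_{ij}=Q(\Psi_i,\Phi_j)+O(h^s)$, where the polynomial $Q$ depends only on the cells of $i$ and $j$. All arguments of $Q$ below have entries in $[1,9]$, so the second derivatives of $Q$ are $O(1)$ between them. Hence
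\[
\big|Q(\Psi_i,\Phi_j)-Q(\psi_i,\Phi_j)-Q(\Psi_i,\phi_j)+Q(\psi_i,\phi_j)\big|\lesssim|\psi_i-\Psi_i|\,|\phi_j-\Phi_j| .
\]
The second and fourth terms on the left form matrices with columns in $E$. The third forms a matrix with rows in $F$. All three vanish under $t\mapsto(\Id-P_E)\,t\,(\Id-P_F)$. Therefore \eqref{eq:pilot} gives
\begin{equation}\label{eq:product}
\|(\Id-P_E)\,\theta\,(\Id-P_F)\|\lesssim h^s+h^{s/2}h^{s/2}\lesssim h^s .
\end{equation}

Choose $\theta'$ and $\theta''$ entrywise within $O(h^s)$ of $\theta$, such that $\theta'$ has rank at most $R$ on the rows of each cell, and $\theta''$ has rank at most $R$ on the columns of each cell. Put
\[
t^\circ=\theta'P_F+P_E\,\theta''(\Id-P_F).
\]
Then
\[
\theta-t^\circ=(\theta-\theta')P_F+P_E(\theta-\theta'')(\Id-P_F)+(\Id-P_E)\,\theta\,(\Id-P_F),
\]
so $\|\theta-t^\circ\|\lesssim h^s$ by \eqref{eq:product}.

The space $F$ is the orthogonal sum of its restrictions to the cells, so $P_F$ acts on each cell separately. It follows that $t^\circ$ lies in the sum of the mutually orthogonal subspaces \eqref{eq:subspaces}, and that each of its components has rank at most $R$. There are $O(h^{-d})$ subspaces, and $E$ and $F$ have dimension $O(h^{-d})$. By Lemma~\ref{lem:fit} and \eqref{eq:rel}, the squared error of the fit is at most a constant times
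\[
h^{2s}+\frac{\eps^2}{n}\big(n+h^{-2d}+h^{-d}n\eps^2\big)\lesssim h^{2s}+\eps^2+\eps^4h^{-2d}\lesssim\eta^2 .
\]
Consequently,
\begin{equation}\label{eq:anchors}
\frac1{|J_2|}\sum_{j\in J_2}|\phi'_j-\Psi_{I_2}(X_j)|^2\lesssim\eta^2 .
\end{equation}

\smallskip\noindent\emph{Step 3.}
Write $W=W_3(u)$ and $t_i=(\D_{ij})_{j\in J_2}$. Let $i\in W$. By Lemma~\ref{lem:poly}(c), on each cell the vector $t_i$ is within $O(h^s)$ of a polynomial in $\Psi_{I_2}(X_j)$ with $O(1)$ coefficients. Substitute $\phi_j'$ for $\Psi_{I_2}(X_j)$. Then \eqref{eq:anchors} shows that $\|t_i-P_{F'}t_i\|\lesssim\eta$.

The matrix $(t_i)_{i\in W}$ is also within $O(h^s)$ of a matrix of rank at most $R$. Projecting the rows of the latter onto $F'$ gives a comparison matrix of rank at most $R$ and error $O(\eta)$. By Lemma~\ref{lem:fit}, the squared error of the fit is at most a constant times
\[
\eta^2+\frac{\eps^2}{|W|}\big(|W|+h^{-d}+n\eps^2\big)\lesssim\eta^2+\eps^2+\eps^4h^{-2d}\lesssim\eta^2 .
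\]
The fit is thus within $O(\eta)$ of a matrix of rank at most $R$. Truncating it to rank $R$ therefore changes it by $O(\eta)$. We obtain vectors $\hat t_i\in\mathcal L$ with
\begin{equation}\label{eq:windowfit}
\frac1{|W|}\sum_{i\in W}\|\hat t_i-t_i\|^2\lesssim\eta^2 .
\end{equation}

\smallskip\noindent\emph{Step 4.}
Let $k\in W_4(u)\cup\{u\}$, and take the weights of Lemma~\ref{lem:window}(c) for the window $W$ and $z=X_k$. Then $t_k=\sum_{i\in W}w_it_i+O(h^s)$ entrywise. By \eqref{eq:windowfit} and the Cauchy--Schwarz inequality, the vector $\sum_iw_i\hat t_i\in\mathcal L$ is within $O(\eta)$ of $t_k$. Its norm is at most $10$, so $\mathcal T$ contains an element within $O(\eta)$ of $t_k$. Lemmas~\ref{lem:select} and~\ref{lem:coord} now give the uniform bound
\begin{equation}\label{eq:uniform}
|\psi'_k-\Psi_{J_2}(X_k)|\lesssim\eta\qquad\text{for every }k\in W_4(u)\cup\{u\}.
\end{equation}

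Let $\Psi$ consist of any $d$ components of $\Psi_{J_2}$, and put $v_i=\log_{X_u}X_i$. The corresponding components of $\psi'_i-\psi'_u$ equal $d\Psi(X_u)v_i+O(h^2+\eta)$. The determinant in Step 4 is therefore
\[
\det d\Psi(X_u)\cdot\det(v_{i_1},\ldots,v_{i_d})+O\big(h^d(h+\eta/h)\big).
\]
By Lemmas~\ref{lem:window}(b) and~\ref{lem:poly}(a), its largest absolute value is $\gtrsim h^d$. Since always $|\det(v_{i_1},\ldots,v_{i_d})|\lesssim h^d$, the chosen components satisfy $|\det d\Psi(X_u)|\gtrsim1$. They form a coordinate system $\Psi^u$ at $X_u$, and $|\xi_k^u-\Psi^u(X_k)|\lesssim\eta$ by \eqref{eq:uniform}.

\smallskip\noindent\emph{Step 5.}
Let $\Dt_{uv}\in[2,7]$. Apply Lemma~\ref{lem:poly}(c) to $\Psi^u$ and $\Psi^v$, and round the coefficients. If $K'$ is large, this gives an element of the list with entrywise error $O(\eta)$. By Lemma~\ref{lem:select}, the squared error of the selected array is $O(\eta^2+n\eps^2/(nh^d)^2)=O(\eta^2)$. Thus the function
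\[
g(z,z')=Q_{uv}(\Psi^u(z),\Psi^v(z'))-\D(z,z')
\]
has root mean square $O(\eta)$ over the points of $W_4(u)\times W_4(v)$.

This function is regular on $B(X_u,0.1)\times B(X_v,0.1)$. Let $z,z'$ be within $O(h)$ of $X_u,X_v$, and apply Lemma~\ref{lem:window}(c) in each variable in turn. Since $\sum_i|w_i|\lesssim1$, we get $g(z,z')=\sum_{i,j}w_iw'_jg(X_i,X_j)+O(h^s)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:kernel}
|g(z,z')|\lesssim\eta .
\end{equation}

\smallskip\noindent\emph{Step 6.}
Let $S_u$ be the map of Lemma~\ref{lem:poly}(b) for $\Psi^u$, and put $z_{(u,\zeta)}=\exp_{X_u}S_u(\zeta)$. This point lies within $O(h)$ of $X_u$, equals $X_u$ when $\zeta=0$, and satisfies $\Psi^u(z_{(u,\zeta)})=\xi_u^u+\zeta+O(\eta)$. By \eqref{eq:kernel}, every edge satisfies
\begin{equation}\label{eq:edge}
L(\alpha,\beta)=\D(z_\alpha,z_\beta)+O(\eta).
\end{equation}

To prove density, let $z\in M$, and choose $u\in V_4$ with $\D(X_u,z)\le h$. The vector $\Psi^u(z)-\Psi^u(X_u)$ lies in $[-h,h]^d$. Let $\zeta$ be a nearest point of $\eps\mathbb Z^d$. Then $(u,\zeta)$ is a virtual point and $S_u(\zeta)=\log_{X_u}z+O(\eta)$. Hence $\D(z_{(u,\zeta)},z)\lesssim\eta$.

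Now let $\alpha=(u,\zeta)$, $\beta=(v,\zeta')$ and $l=\D(z_\alpha,z_\beta)\le\Lambda$.

Suppose that $\Dt_{uv}\ge3$, so that $l\ge2.9$. Cut a minimizing geodesic into $\lfloor l/2.9\rfloor$ equal pieces, whose lengths lie in $[2.9,5.8]$. Replace the cut points by virtual points within $O(\eta)$. Consecutive ones are adjacent, so \eqref{eq:edge} gives $\Dh(\alpha,\beta)\le l+O(\eta)$. Conversely, the ends of any edge are at distance at least $1$. By \eqref{eq:edge}, the length of the edge is at least $1-O(\eta)$ times that distance. The triangle inequality gives $\Dh(\alpha,\beta)\ge l-O(\eta)$.

Suppose that $\Dt_{uv}<3$, so that $l\le3.1$. The triangle inequality and \eqref{eq:edge} give $\Dh(\alpha,\beta)\le l+O(\eta)$. Prolong the geodesic from $z_\alpha$ through $z_\beta$ by a length $3$, in any direction if $l=0$. Its endpoint is at distances $l+3$ and $3$ from the two points. A virtual point within $O(\eta)$ of this endpoint is a common neighbor, and it gives $\Dh(\alpha,\beta)\ge l-O(\eta)$.
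\end{proof}

\subsection{Spectral Initialization}
The geometric input is that any two points are told apart by a whole ball of other points.

\begin{lemma}\label{lem:sep}
Let $r_1=1/(2\Lambda)$. For all $x,y\in M$ there is $z\in M$ such that every $a\in B(z,r_1)$ satisfies
\[
p(\D(x,a))-p(\D(y,a))\gtrsim\D(x,y).
\]
If $\D(x,y)\le3$, then also $\D(y,a)-\D(x,a)\ge\D(x,y)/2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
We use $O(n^2)$ concentration bounds, each of which fails with probability at most $n^{-10}$.

Let $P=(p(\D_{ab}))_{a,b\in V_0}$, and let $Y_0$ be the corresponding block of $Y$. The bound \eqref{eq:bernstein} of Appendix~\ref{app:fit}, applied to the part above the diagonal, gives $\|Y_0-P\|_{\rm op}\lesssim n\eps$. Put $k=\lceil1/\eps\rceil$. Moving the row points to a net of at most $k$ points yields a matrix $P'$ of rank at most $k$ with $\|P-P'\|\lesssim\eps^{1/d}$. From $\|Y_0-\widehat P\|_{\rm F}\le\|Y_0-P'\|_{\rm F}$ we get
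\[
\|\widehat P-P'\|_{\rm F}^2\le2\langle Y_0-P',\widehat P-P'\rangle
\le2\big(\sqrt{2k}\,\|Y_0-P\|_{\rm op}+\|P-P'\|_{\rm F}\big)\|\widehat P-P'\|_{\rm F}.
\]
Hence $\|\widehat P-P\|\le\gamma$, where $\gamma\asymp\eps^{1/2}+\eps^{1/d}$ is small. Call $a\in V_0$ \emph{good} if $\|\widehat P_a-P_a\|\le\sqrt\gamma$. At most $\gamma n$ vertices are not good.

Since the sample is spread, Lemma~\ref{lem:sep} gives a constant $c_1>0$ with
\[
c_1\D_{ab}\le\|P_a-P_b\|\le\Lambda\D_{ab}.
\]
Set $\kappa=c_1r_1/4$. Given $i,j\notin V_0$, take the point $z$ of Lemma~\ref{lem:sep} for $(X_i,X_j)$, and a good vertex $a$ with $X_a\in B(z,r_1/2)$. Every good $b\in S_a$ has $\D_{ab}\le(\kappa+2\sqrt\gamma)/c_1\le r_1/2$, so $X_b\in B(z,r_1)$. Moreover, $S_a$ contains every good $b$ with $\D_{ab}\le\kappa/(2\Lambda)$, and there are $\gtrsim n$ of these. Thus, for a constant $c_2>0$,
\[
\frac1n\sum_{b\in S_a}\big(p(\D_{ib})-p(\D_{jb})\big)\ge(2c_2-\Lambda\gamma)\D_{ij}\ge c_2\D_{ij}.
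\]
For any other $a\in V_0$, as for this one, the left side has absolute value at most $\Lambda\D_{ij}$.

The sets $S_a$ do not depend on the edges that leave $V_0$. By Bernstein's inequality, each sum $\frac1n\sum_{b\in S_a}Y_{ib}$ is within $O(\eps)$ of its mean. Therefore
\[
c_2\D_{ij}-O(\eps)\le\Delta_{ij}\le\Lambda\D_{ij}+O(\eps).
\]
Since $\eps/h$ is small, the points of $N(i)$ lie within $O(h)$ of $X_i$. Also, $N(i)$ contains all vertices of $V_1$ within distance $h/(2\Lambda)$ of $X_i$, so $|N(i)|\gtrsim nh^d$.

The sets $N(i)$ do not depend on the edges inside $V_1$. By Bernstein's inequality and \eqref{eq:rel}, each average in the third step is within $O(h^s)$ of its mean, which is $p(\D_{ij})+O(h)$. By (A4), $\overline\D_{ij}=\clip(\D_{ij})+O(h)$. This also holds when $N(i)$ meets $N(j)$, because then $\D_{ij}\lesssim h$.

Finally, for all $x,y\in M$,
\[
\max_{z\in M}|\clip\D(x,z)-\clip\D(y,z)|=\min\{\D(x,y),8\}.
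\]
The inequality $\le$ is clear. Equality is attained by prolonging a minimizing geodesic from $y$ through $x$ by the length $\min\{1,\max\{9-\D(x,y),0\}\}$. Every $z$ is within $h$ of a vertex outside $V_0$, so Condition~\ref{cond} follows.
\end{proof}

\section{Minimax Lower Bound}\label{sec:conv}

As in \cite{ZZ,CLW}, the converse compares configurations that differ at one vertex. The logarithm arises because the estimator does not know which vertex that is.

\begin{theorem}\label{thm:lower}
Assume (A1)--(A5). Every estimator, even one that knows $M$ and $\mu$, satisfies $\E\,\ell(\Dh)\gtrsim\min\{1,\eps\}$.
\end{theorem}

\begin{proof}
Let $\delta=c\min\{1,\eps\}$, where $c$ is a small constant. In normal coordinates at some point, take a cube inside the unit ball whose side is an even multiple of $\delta$ and is $\gtrsim1$. Let $\nu$ be the image in $M$ of the uniform measure on the cube.

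By (A3) and the differentiation theorem for measures, the absolutely continuous part of $\mu$ has density $\gtrsim1$. Hence $\mu=c'\nu+(1-c')\mu'$, for a probability measure $\mu'$ and a constant $c'>0$.

Cut the cube into parallel slabs of width $\delta$, and pair up consecutive slabs. Let $\iota$ exchange the two slabs of each pair by translation. Then $\iota$ preserves $\nu$, and $\delta/2\le\D(x,\iota x)\le2\delta$.

Draw a sample $X^\circ$ from the mixture, and let $S$ be the set of indices drawn from $\nu$. If $S\ne\emptyset$, choose $i^*$ uniformly in $S$, and obtain $X$ from $X^\circ$ by applying $\iota$ to the point with index $i^*$. Otherwise put $X=X^\circ$. Then $X$ is again an independent sample from $\mu$. Generate $A$ from $X$, and reveal $(S,X^\circ)$.

With probability tending to one, $|S|\ge\sqrt n$ and every ball of radius $r_1$ contains at least three points of $X^\circ$. Condition on such a pair $(S,X^\circ)$. Let $\mathbb P_i$ be the law of $A$ when $i^*=i$, and let $\mathbb P_0$ be the law of a graph generated from $X^\circ$. By (A5), for values $a,b$ of the link,
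\begin{equation}\label{eq:KL}
\mathrm{KL}(\mathrm{Ber}(\rho a)\,\|\,\mathrm{Ber}(\rho b))\le\frac{\rho(a-b)^2}{b(1-\rho b)}\lesssim\rho(a-b)^2 .
\end{equation}
Hence $\mathrm{KL}(\mathbb P_i\|\mathbb P_0)\lesssim n\rho\delta^2\le c^2\log n$. This also bounds the mutual information between $i^*$ and $A$. For small $c$, Fano's inequality shows that no rule identifies $i^*$ with probability above $1/2$.

For distinct $i,i'\in S$, Lemma~\ref{lem:sep} provides $a\notin\{i,i'\}$ such that the entry $\D_{ia}$ differs by at least $\delta/4$ between the hypotheses $i^*=i$ and $i^*=i'$. An estimate with loss below $\delta/8$ thus identifies $i^*$. So the loss is at least $\delta/8$ with probability at least $1/2-o(1)$.
\end{proof}

This completes the proof of the Main Theorem. The next result shows that \eqref{eq:minimax} fails on $\Theta_2$ when $d\ge6$ and $\rho=1$.

\begin{theorem}\label{thm:rough}
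Let $d\ge2$, let $\Lambda$ be large in terms of $d$, and assume (A4), (A5) and $\eps\le1$. Then $\Risk_2^*\gtrsim(n^2\rho)^{-2/(d+3)}$.
\end{theorem}

\begin{proof}
Let $g$ be the flat metric on $\R^d/(40\mathbb Z)^d$, with coordinates $(x_1,x_\perp)$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-1/2,1/2]$, and zero outside $[-1,1]$. For small constants $c$ and $c'$, put
\[
b=c\,(n^2\rho)^{-1/(d+3)},\qquad g'=\big(1+c'b^2\chi(x_1)\chi(|x_\perp|/b)\big)^2g .
\]
The metrics differ only on a tube of volume $O(b^{d-1})$. Let $x=(-2,0)$ and $y=(2,0)$. Let $\mu$ put mass $1/n$ at each of $x$ and $y$, and spread the rest uniformly.

\emph{Both models lie in $\Theta_2$.} The curvature of $g'$ is $O(c')$. Its geodesics have Euclidean curvature $O(b)$, so no contractible closed geodesic has length less than $20$. Noncontractible loops have length at least $40$. Klingenberg's lemma \cite{Petersen} bounds the injectivity radius below by the smaller of $10\pi$ and half the length of a shortest closed geodesic. This gives (A1). Condition (A2) follows from Remark~\ref{rem:class}, and (A3) is clear.

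\emph{The distances differ.} Let $\D'$ be the distance of $g'$. We have $\D(x,y)=4$. Consider a path from $x$ to $y$ of length less than $5$. If it stays within $b/2$ of the axis, its $g'$-length is at least $4+c'b^2$. Otherwise its Euclidean length is at least $2\sqrt{4+b^2/4}$. Hence $\D'(x,y)-\D(x,y)\gtrsim b^2$.

\emph{The laws are close.} For any two points, $0\le\D'-\D\le b^2l$, where $l\lesssim1$ is the length of the part of a flat minimizing segment that lies in the tube. For two uniform points, translation invariance gives $\E\,l\lesssim b^{d-1}$. The same holds for one atom and one uniform point, because the tube lies in a cone of aperture $O(b)$ as seen from the atom. Two given points are both atoms with probability $4/n^2$.

By \eqref{eq:KL}, the divergence between the two joint laws of $(X,A)$ is therefore $O(n^2\rho\,b^{d+3}+b^4)$. For small $c$, their total variation distance is at most $0.1$.

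With probability at least $0.3$, both atoms occur in the sample. On this event the two distance matrices differ by $\gtrsim b^2$ in some entry. Under one of the two models, the loss is therefore $\gtrsim b^2$ with probability at least $0.1$.
\end{proof}

\section{Discussions}\label{sec:disc}

For smooth manifolds the outcome mirrors that of \cite{CLW}: the global problem is as hard as the one-vertex problem, here up to a constant factor. The reason is that all $n^2$ pairs help to learn the geometry, while only $n$ of them involve a given vertex.

Three questions are not settled. For $2\le s<d$, our upper and lower bounds do not match. Our algorithm treats the distance as a general smooth function of $2d$ variables, although it is determined by a metric in $d$ variables, so the upper bound may be improvable. We also do not know whether the rate $\eps$ is attainable, up to a choice of scale, when the Lipschitz link is unknown. Finally, the polynomial that bounds the running time has large degree, and a practical version of the algorithm remains to be found.

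\appendices

\section{Proof of Lemma~\ref{lem:spread}}
For each dyadic $r\in[h^{1+1/d}/2,1]$, take a maximal $r/2$-separated subset of $M$. It has $O(r^{-d})=O(n)$ points, and every ball of radius $r$ contains the ball of radius $r/2$ about one of them.

By (A3), the expected number of points of a given class in such a ball is $\gtrsim nr^d$. By \eqref{eq:rel},
\[
nr^d\gtrsim nh^{d+1}=n\eps^2h^{1-s}\ge h^{-1}\log n .
\]
Since $h$ is small, Chernoff's bound shows that the count falls below half its mean with probability at most $n^{-13}$. A union bound finishes the proof.

\section{Proof of Lemma~\ref{lem:select}}
Put $\Xi_e=Y_e-p(\theta_e)$. These variables are independent and centered, with $|\Xi_e|\le1/\rho$ and variance at most $1/\rho$. For $t\in\mathcal T$ let $g_t=p(t)-p(\theta)$, whose entries lie in $[-1,1]$. The objective equals $|\Xi|^2+|g_t|^2-2\langle\Xi,g_t\rangle$.

By Bernstein's inequality, with probability at least $1-2e^{-x}$,
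\[
|\langle\Xi,g_t\rangle|\le|g_t|\sqrt{2x/\rho}+\frac{2x}{3\rho}\le\frac{|g_t|^2}4+\frac{3x}{\rho}.
\]
Take $x=\log(2|\mathcal T|n^{10})\lesssim\log n$ and a union bound over $\mathcal T$. Minimality then gives $|g_{\hat t}|^2\le3|g_t|^2+24x/\rho$ for every $t\in\mathcal T$. Divide by $|\mathcal P|$, and use that $p$ is bi-Lipschitz on $[1,9]$.

\section{Proof of Lemma~\ref{lem:fit}}\label{app:fit}
We use the matrix Bernstein inequality \cite[Theorem~1.6]{Tropp}. Let $Z_k$ be independent centered matrices with at most $n$ rows and columns, and with $\|Z_k\|_{\rm op}\le b$. If $\sigma^2$ bounds the operator norms of both $\sum_k\E Z_kZ_k^{\rm T}$ and $\sum_k\E Z_k^{\rm T}Z_k$, then
\begin{equation}\label{eq:bernstein}
\mathbb P\Big\{\Big\|\sum_kZ_k\Big\|_{\rm op}\ge x\Big\}\le2n\exp\Big(-\frac{x^2}{2\sigma^2+2bx/3}\Big).
\end{equation}
Let $\Xi=Y-f(\theta)$, and apply this to the matrices $\Xi_{ij}(P_{E_a}e_i)(P_{F_a}e_j)^{\rm T}$. Since $\sum_j|P_{F_a}e_j|^2=\dim F_a$, and likewise for $E_a$, we may take $b=1/\rho$ and $\sigma^2=(\dim E_a+\dim F_a)/\rho$. For large $C_\lambda$ we conclude that, with probability at least $1-n^{-10}$,
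\[
\|P_{E_a}\Xi P_{F_a}\|_{\rm op}\le\lambda_a\qquad\text{for all }a .
\]

Write $U=\hat t-t^\circ=\sum_aU_a$. The first sum in \eqref{eq:fit} is strongly convex with modulus $1/\Lambda$. Its gradient at $t^\circ$ is $\Xi+f(\theta)-f(t^\circ)$. The minimality of $\hat t$ therefore gives
\[
\frac{\|U\|_{\rm F}^2}{2\Lambda}\le\Lambda\|\theta-t^\circ\|_{\rm F}\|U\|_{\rm F}
+\sum_a\lambda_a\big(\|U_a\|_*+\|t^\circ_a\|_*-\|t_a^\circ+U_a\|_*\big).
\]

Let $U_a''$ be obtained from $U_a$ by projecting away the column space of $t_a^\circ$ on the left and its row space on the right. Put $U_a'=U_a-U_a''$. Then $U_a'$ has rank at most $2r$, and $\|U'_a\|_{\rm F}\le\|U_a\|_{\rm F}$. Also $\|t^\circ_a+U''_a\|_*=\|t^\circ_a\|_*+\|U''_a\|_*$.

By the triangle inequality, the $a$-th bracket is thus at most $2\|U_a'\|_*\le2\sqrt{2r}\,\|U_a\|_{\rm F}$. The matrices $U_a$ are orthogonal, so the Cauchy--Schwarz inequality yields
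\[
\|U\|_{\rm F}\lesssim\|\theta-t^\circ\|_{\rm F}+\Big(r\sum_a\lambda_a^2\Big)^{1/2}.
\]
The same bound then holds for $\|\hat t-\theta\|_{\rm F}$. Square it and divide by $|I||J|$.

\section{Proof of Lemma~\ref{lem:window}}
By Condition~\ref{cond}, the centers are $9C_0h$-separated, and every vertex is within $11C_0h$ of its center. This gives the number and the diameter of the cells.

A vertex within distance $h$ of a center has $\Dt$-distance at most $2C_0h$ from it, and at least $7C_0h$ from every other center. It therefore belongs to that cell. Since the sample is spread, each cell has $\gtrsim nh^d$ vertices of $V_3$ and of $V_4$.

Let $K\ge100C_0$, $r=Kh/2$ and $v_i=\log_{X_u}X_i$. Let $|v|\le r$. The point $\exp_{X_u}v$ is within $h$ of a vertex outside $V_0$, and hence within $12C_0h$ of a center. The cell of that center takes part in the window, and it lies within $23C_0h$ of $\exp_{X_u}v$. Thus
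\begin{equation}\label{eq:near}
\text{at least $N_0$ vertices $i\in W$ satisfy }|v_i-v|\le46C_0h .
\end{equation}
Only $O(K^d)$ cells take part, which proves (a). For large $K$, part (b) follows by applying \eqref{eq:near} to $v=re_1,\ldots,re_d$.

For (c), let $q$ be a polynomial of degree less than $s$. Let $q^*$ be the maximum of $|q|$ on the ball of radius $r$, attained at $v$. By scaling and the equivalence of norms in finite dimension, $|\nabla q|\le C_{d,s}\,q^*/r$ on the ball of radius $2r$. Fix $K$ so large that also $92C_0C_{d,s}/K\le1/2$. Then \eqref{eq:near} gives $|q(v_i)|\ge q^*/2$ for $N_0$ vertices of $W$.

The equivalence of norms also gives $|q(\log_{X_u}z)|\lesssim q^*$. Hence
\[
|q(\log_{X_u}z)|^2\lesssim\frac1{|W|}\sum_{i\in W}q(v_i)^2 .
\]
So $(q(v_i))_{i\in W}\mapsto q(\log_{X_u}z)$ is a well defined linear functional on a subspace of $\R^W$, with norm $O(|W|^{-1/2})$. Let $w$ be the vector that represents it. Then $\sum_iw_i^2\lesssim1/|W|$ and $\sum_i|w_i|\lesssim1$. The claim now follows from \eqref{eq:taylor}.

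\section{Proof of Lemma~\ref{lem:coord}}
There is a point at distance $5$ from $X_u$, and a vertex outside $V_0$ within $h$ of that point. So $u^*$ exists, and any choice satisfies $\D_{uu^*}\in[4.8,5.2]$. By symmetry we treat only $H=J_m$.

The points $X_{j_k}$ are $\tau/2$-separated, so there are $O(1)$ groups. The $k$-th group contains all vertices of $V_m$ in $B(X_{j_k},\tau/2)$, so its size is $\gtrsim n$. Distances between $B(X_u,1.2)$ and $B(X_{u^*},1.2)$ lie in $[2.4,7.6]$. By (A2), $\Psi_H$ is regular on $B(X_u,1.2)$.

Let $x\in B(X_u,1.1)$, let $e$ be a unit tangent vector at $x$, and put $w=\log_xX_{u^*}$. Choose the sign in $w'=w\pm e/10$ so that $|\langle w',e\rangle|\ge1/10$, and put $a=\exp_xw'$. Then $\D(a,X_{u^*})\le0.2$ and $|w'|\le6.5$. The gradient of $\D(\cdot,a)$ at $x$ is $-w'/|w'|$. Its derivative in the direction $e$ thus has absolute value at least $1/65$.

Some vertex of $V_m$ lies within $h$ of $a$. By the maximality of $\{j_k\}$, some group lies inside $B(a,3\tau)$. For $j$ in that group, the bound on the second derivatives of $\D$ shows that the derivatives of $\D(\cdot,X_j)$ and $\D(\cdot,a)$ in the direction $e$ differ by at most $3\Lambda\tau<1/130$. Averaging over the group gives $|d\Psi_H(x)e|\ge1/130$.

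\section{Proof of Lemma~\ref{lem:poly}}
(a) We have $\det(d\Psi(x)^{\rm T}d\Psi(x))\gtrsim1$. By the Cauchy--Binet formula, some $d\times d$ minor has absolute value $\gtrsim1$. Its entries are $O(1)$, so its inverse is $O(1)$.

(b) By \eqref{eq:taylor}, $\Psi(\exp_xv)-\Psi(x)=T(v)+O(|v|^s)$. Here $T(0)=0$, and the linear part of $T$ has bounded inverse. Let $S$ be the formal power series inverse of $T$, truncated below degree $s$. Its coefficients are polynomials in the coefficients of $T$ and the entries of the inverse of the linear part, so they are $O(1)$. The polynomials $S\circ T-\Id$ and $T\circ S-\Id$ contain only monomials of degree at least $s$. Both identities follow.

(c) By (a) we may assume that $\Psi$ and $\Phi$ have $d$ components. By \eqref{eq:taylor} on $M\times M$, $\D(z,z')$ equals a polynomial in $(\log_xz,\log_yz')$ up to $O(h^s)$. Substituting the first identity of (b) gives a polynomial in $\Psi(z)-\Psi(x)$ and $\Phi(z')-\Phi(y)$. These variables are $O(h)$, so dropping the monomials of degree at least $s$ costs $O(h^s)$. Since $\Psi(x)$ and $\Phi(y)$ are $O(1)$, expanding about the origin leaves the coefficients $O(1)$.

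\section{Proof of Lemma~\ref{lem:sep}}
If $\D(x,y)>3$, take $z=x$. Then $\D(x,a)\le1$ and $\D(y,a)\ge2$. The difference of the links is at least $p(1)-p(2)\ge1/\Lambda\ge\D(x,y)/\Lambda^2$.

If $0<\D(x,y)\le3$, prolong the geodesic from $y$ through $x$ by a length $3$, to a point $z$. Then $\D(y,z)-\D(x,z)=\D(x,y)$. Distances between points of the segment from $x$ to $y$ and points of the segment from $z$ to $a$ lie in $[2.5,6.5]$. Integrating the mixed second derivative of $\D$ over the product of these segments gives
\[
\big|\D(y,a)-\D(x,a)-\D(y,z)+\D(x,z)\big|\le\Lambda r_1\D(x,y)=\D(x,y)/2 .
\]
Hence $\D(y,a)-\D(x,a)\ge\D(x,y)/2$, and (A4) gives the bound on the links. The case $x=y$ is trivial.

\end{document}
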